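\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\df}{def}
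\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Universality of the realization problem \\ for Jordan--Kronecker invariants of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the problem of describing the Jordan--Kronecker invariants of finite-dimensional Lie algebras is universal.
\begin{itemize}
\item For every system of polynomial equations with integer coefficients we construct Jordan--Kronecker invariants that are realized by a Lie algebra over a field of characteristic zero if and only if the system has a solution in that field. In particular, the real and the complex problems have different answers, and Hilbert's tenth problem over $\Q$ reduces to the rational one.
\item For complex Lie algebras the problem is NP-hard. Unless $\mathrm{P}=\mathrm{NP}$, no criterion of realizability can be checked in time polynomial in the dimension.
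\end{itemize}
Both results come from a family of invariants for which we solve the realization problem in terms of configurations of points on projective lines.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional Lie algebra. Every $y\in\g^*$ gives a skew-symmetric form $\mathcal{A}_y(\xi,\eta)=\langle y,[\xi,\eta]\rangle$ on $\g$. By the Jordan--Kronecker theorem \cite{Thompson}, a pencil $\mathcal{A}_{x+\lambda a}$ splits into Kronecker blocks and Jordan blocks. The sizes of the blocks of a generic pencil are the \textbf{Jordan--Kronecker (JK) invariants} of $\g$, defined by A.\,V.~Bolsinov and P.~Zhang \cite{BZ}. In the notation of \cite{Kozlov} they consist of
\begin{itemize}
\item the Kronecker sizes $2k_1-1,\dots,2k_q-1$, where $k_1\le\dots\le k_q$ are the \textbf{Kronecker indices} and $q=\operatorname{ind}\g$;
\item one \textbf{Jordan tuple} $J_\lambda(2n_1,\dots,2n_s)$, $n_1\ge\dots\ge n_s$, for each eigenvalue $\lambda$.
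\end{itemize}
We call $(2n_1,\dots,2n_s)$ the \textbf{shape} of the tuple. The \textbf{multiplicity} of a shape is the number of tuples having it. A shape has \textbf{multiple maxima} if $s\geq 2$ and $n_1=n_2$. Throughout,
\[ \kappa=k_1+\dots+k_q. \]

The following question appears in the problem lists \cite{BIKO,BIT,BMMT}.

\begin{question}\label{Q:Main}
Which collections of Kronecker sizes and Jordan tuples are the JK invariants of a Lie algebra?
\end{question}

The closest earlier work is due to I.\,K.~Kozlov \cite{Kozlov}. He answered Question~\ref{Q:Main} when all blocks are of one type, and proved that there are no restrictions in the presence of a $3\times3$ Kronecker block or of two $1\times1$ blocks. In the remaining mixed case he obtained two bounds.
\begin{itemize}
\item The invariants are realizable if at most $\kappa$ tuples have multiple maxima.
\item They are not realizable if more than $\kappa$ shapes with multiple maxima have multiplicity one.
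\end{itemize}
These criteria are simple counts and do not involve the ground field. We show that between the two bounds the problem is of a different nature. Our main result is a universality theorem in the sense of N.\,E.~Mn\"ev \cite{Mnev}.

\begin{theorem}\label{T:Univ}
There is an algorithm that assigns to every finite system of polynomial equations with integer coefficients a collection $J$ of Kronecker sizes and Jordan tuples such that, for every field $\K$ of characteristic zero, the following are equivalent:
\begin{enumerate}
\item the system has a solution in $\K$;
\item $J$ is realized by a Lie algebra over $\K$;
\item $J$ is realized by a solvable Lie algebra over $\K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:Fields}
\begin{enumerate}
\item Some JK invariants of complex Lie algebras are not realized by any real Lie algebra.
\item For every number field $\K_0$ there are JK invariants that are realized over $\K$ if and only if $\K_0$ embeds in $\K$.
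\item An algorithm answering Question~\ref{Q:Main} over $\Q$ would decide whether a polynomial with integer coefficients has a rational zero.
\end{enumerate}
\end{corollary}

For the first two items apply Theorem~\ref{T:Univ} to $X^2+1$ and to the minimal polynomial of a generator of $\K_0$. By the recent preprint \cite{H10}, no algorithm decides the existence of rational zeros. With that result, the third item says that \emph{Question~\ref{Q:Main} is undecidable over $\Q$}. We use \cite{H10} nowhere else.

Over $\C$ the question is decidable by quantifier elimination, because the JK invariants determine $\dim\g$. What one wants in this case is a usable criterion.

\begin{theorem}\label{T:NP}
Over $\C$, and over every other field of characteristic zero, it is NP-hard to decide whether given JK invariants are realized by a Lie algebra. Here the size of the input is the dimension of the required Lie algebra.
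\end{theorem}

For example, since the existence of a Hadamard matrix of order $n$ is an NP question, it is equivalent to the realizability of explicit JK invariants of dimension polynomial in $n$. The same holds for finite projective planes.

The proofs go as follows. The \emph{height} of a rational coadjoint invariant of degree zero is the degree of its numerator.
\begin{enumerate}
\item Jordan tuples can force a Lie algebra to have invariants of prescribed heights (Proposition~\ref{P:Force}).
\item Suppose that the Kronecker indices $k_a$ are suitably spaced and that there are invariants of heights very close to $k_a/2$. Then these invariants generate all the others (Proposition~\ref{P:Field}).
\item Further heights produce hyperplanes on which several generators are constant. The values of the generators on them form a configuration of points on projective lines, and this configuration determines all heights (Section~\ref{S:ObstConf}).
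\item Every configuration comes from a solvable Lie algebra, and its Jordan tuples can be prescribed exactly (Section~\ref{S:Real}).
\item Conditions on heights can express equality of cross-ratios, and hence addition and multiplication (Section~\ref{S:Proofs}).
\end{enumerate}
The first four steps are summed up in Theorem~\ref{T:Conf}.

All fields have characteristic zero. The JK invariants of a Lie algebra over $\K$ are computed over the algebraic closure of $\K$, and they do not change under field extensions. Each of our objects is defined over a finitely generated field. So in the proofs we assume that $\K$ is a finitely generated subfield of $\C$, and all geometry is done over $\C$.

\section{Basic definitions}

\subsection{Kronecker indices and Jordan tuples}

Outside a subset of codimension at least $2$ in $\PP(\g^*)$, the kernels of the forms $\mathcal{A}_y$ of maximal rank extend to a subbundle $N$ of the trivial bundle with fibre $\g$. A generic line $L\subset\PP(\g^*)$ misses this subset. We use the Jordan--Kronecker theorem in the following form (cf.\ \cite{BZ} and \cite[Section 2]{Kozlov}).

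\begin{itemize}
\item We have $N|_L\simeq\bigoplus_a\OO(1-k_a)$. The fibres of $N|_L$ span the \textbf{core} $K_L\subset\g$, and $\dim K_L=\kappa$. Hence $\g^*\to H^0(L,N^*)$ is onto. Put
\[ \NN=N|_L\otimes\OO(-1)\simeq\bigoplus_a\OO(-k_a). \]
It follows that the map
\begin{equation}\label{Eq:Onto} \g^*\otimes H^0(L,\OO(1))\longrightarrow H^0(L,\NN^*) \end{equation}
is also onto.

\item Let $f$ be an irreducible homogeneous polynomial on $\g^*$. Over the local ring of the hypersurface $f=0$, the matrix $\mathcal{A}$ is congruent to the direct sum of a zero matrix, an invertible matrix and blocks
\begin{equation}\label{Eq:Smith} \begin{pmatrix}0&f^{n_j}\\-f^{n_j}&0\end{pmatrix},\qquad n_1\ge\dots\ge n_s\ge1. \end{equation}
If $s>0$, we say that $f$ \textbf{carries} the shape $(2n_1,\dots,2n_s)$. Such an $f$ defines a component of the singular set, so it is a semi-invariant. The eigenvalues of the pencil are the points where $L$ meets these hypersurfaces. Thus the multiplicity of a shape is the sum of the degrees of the polynomials carrying it.
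\end{itemize}
Irreducible polynomials are always counted up to a constant factor.

\subsection{Heights}

\begin{definition}
In this paper an \textbf{invariant} of $\g$ is a non-constant coadjoint invariant $\psi=F/G$, where $F$ and $G$ are coprime homogeneous polynomials of the same degree. This degree is the \textbf{height} $\hgt\psi$. The set of all heights is denoted by $H(\g)$.
\end{definition}

Here $F$ and $G$ are semi-invariants of the same weight. M\"obius transformations of $\psi$ preserve the height. The set $H(\g)$ is closed under addition, because nothing cancels in a product of generic M\"obius transforms of two invariants.

\section{Independent invariants}

Let $\varphi_a=F_a/G_a$, $a=1,\dots,r$, be algebraically independent invariants of heights $D_a$. Put $\omega_a=G_a\,dF_a-F_a\,dG_a$. Define homogeneous polynomials $\delta_a$ and polynomial $a$-forms $\Omega_a$, up to constant factors, by
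\[ \Omega_0=1,\qquad \Omega_{a-1}\wedge\omega_a=\delta_a\,\Omega_a, \]
where the coefficients of $\Omega_a$ have no common factor. Put
\[ \Delta_r=\delta_1\cdots\delta_r,\qquad e_a=2D_a-\deg\delta_a. \]
The coefficients of $\Omega_a$ have degree $e_1+\dots+e_a-a$, and $\Omega_a$ has no zeros on a generic line $L$. So these forms define a flag of subbundles
\begin{equation}\label{Eq:Flag} 0=\NN_0\subset\NN_1\subset\dots\subset\NN_r\subset\NN,\qquad \NN_a/\NN_{a-1}\simeq\OO(-e_a). \end{equation}

The next statement is a variant of A.\,S.~Vorontsov's estimate \cite{Voron}.

\begin{lemma}\label{L:Flag}
\begin{enumerate}
\item $e_1+\dots+e_r\ge k_1+\dots+k_r$, with equality if $r=q$.
\item If $r=q$ and $e_1\le\dots\le e_q$, then $k_a=e_a$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subbundle of $\NN$ of rank $r$ has degree at most $-(k_1+\dots+k_r)$, and $\NN_q=\NN$. In the second case the flag \eqref{Eq:Flag} splits, since $H^1(\OO(e_a-e_b))=0$ for $b<a$.
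\end{proof}

Let $t_1,\dots,t_r$ be the coordinates on $(\PP^1)^r$. For a non-zero form $P$ on $(\PP^1)^r$ of multidegree $n=(n_1,\dots,n_r)$, put $\hat P=P(F_1,G_1;\dots;F_r,G_r)$. This polynomial has degree $n\cdot D=\sum n_aD_a$. We write $|n|=\sum n_a$.

\begin{lemma}\label{L:Local}
Let $E=\{z=0\}\subset\g^*$, where $z$ is an irreducible homogeneous polynomial.
\begin{enumerate}
\item If $b<a$ and both $\varphi_b$ and $\varphi_a$ are constant on $E$, then $z$ divides $\delta_a$.
\item If $P,Q$ are coprime and $z$ divides $\hat P$ and $\hat Q$, then $z$ divides $\Delta_r$.
\item $\ord_E\hat P\le|n|\,(1+\ord_E\Delta_r)$.
\item Suppose that $\varphi_a$ has a constant value $c_a$ on $E$ for all $a$ in a non-empty set $T$, and that $\ord_E\Delta_r=|T|-1$. Then $\ord_E\hat P$ equals the multiplicity of $P$ along $\{t_a=c_a,\ a\in T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the local ring of $E$. After M\"obius transformations all $G_a$ are units, and those $\varphi_a$ that are constant on $E$ vanish on it. Then $o=\ord_E\Delta_r$ is the order of $d\varphi_1\wedge\dots\wedge d\varphi_r$ along $E$. Up to a unit, $\hat P=P(\varphi)$, where $P$ now denotes the dehomogenized polynomial, of degree at most $|n|$.

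\begin{enumerate}
\item Write $\varphi_b=z^lu$ with $l\geq 1$ and a unit $u$. From $\Omega_{a-1}\wedge d\varphi_b=0$ we get $\Omega_{a-1}\wedge(lu\,dz+z\,du)=0$. Hence $z$ divides $\Omega_{a-1}\wedge dz$. Modulo $z$, the form $d\varphi_a$ is a multiple of $dz$. So $z$ divides $\Omega_{a-1}\wedge d\varphi_a$.

\item The image of $E$ in $(\PP^1)^r$ lies in $\{P=Q=0\}$, which has dimension at most $r-2$. So the Jacobian matrix of $\varphi$ has rank at most $r-1$ along $E$.

\item By Cramer's rule there are rational vector fields $X_a$ with $X_a\varphi_a=1$ and $X_a\varphi_b=0$ for $b\ne a$, having poles of order at most $o$ along $E$. Each $X_a$ lowers $\ord_E$ by at most $1+o$ and acts on $P(\varphi)$ as a partial derivative. Some derivative of $P$ of order at most $|n|$ is a non-zero constant.

\item Write $\varphi_a=zu_a$ for $a\in T$. Modulo $z^{|T|}$ we have
\[ d\varphi_1\wedge\dots\wedge d\varphi_r\equiv\pm z^{|T|-1}\,dz\wedge\eta\wedge\bigwedge_{b\notin T}d\varphi_b, \]
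where $\eta$ is the contraction of $\bigwedge_{a\in T}du_a$ with $\sum u_a\partial/\partial u_a$. By assumption, $\eta\wedge\bigwedge_{b\notin T}d\varphi_b$ has a non-zero restriction to $E$. This means that the map
\[ \bigl([u_a]_{a\in T},\,(\varphi_b)_{b\notin T}\bigr)\colon E\dashrightarrow\PP^{|T|-1}\times\C^{r-|T|} \]
is dominant. Let $P_\mu$ be the part of $P$ of lowest degree $\mu$ in the variables $t_a$, $a\in T$. Then $P(\varphi)\equiv z^\mu P_\mu(u_a,\varphi_b)$ modulo $z^{\mu+1}$, and by dominance the second factor does not vanish on $E$. \qedhere
\end{enumerate}
\end{proof}

Every non-constant element of $\C(\varphi_1,\dots,\varphi_r)$ has the form $\hat P/\hat Q$, where $P,Q$ are coprime forms of the same multidegree $n\neq0$. Cancelling common factors, we get
\begin{equation}\label{Eq:Height} \hgt(\hat P/\hat Q)=n\cdot D-\sum_E\deg E\cdot\min(\ord_E\hat P,\ord_E\hat Q). \end{equation}
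By Lemma~\ref{L:Local}(2), only the factors of $\Delta_r$ contribute. For them $1+\ord_E\Delta_r\le2\ord_E\Delta_r$, so Lemma~\ref{L:Local}(3) gives
\begin{equation}\label{Eq:Bounds} n\cdot D-2|n|\deg\Delta_r\le\hgt(\hat P/\hat Q)\le n\cdot D. \end{equation}

\section{JK invariants associated with configurations}\label{S:Conf}

\subsection{Patterns}

A \textbf{pattern} is a sequence $S_1,\dots,S_q$ of subsets of $\{1,\dots,p\}$, where $p\ge1$ and $q\ge2p$, such that $S_i=S_{p+i}=\{i\}$ for $i\le p$. We call the indices $a\le q$ \textbf{levels} and the elements of the sets $S_a$ \textbf{labels}. Put
\[ \sigma_a=\begin{cases}0,&a\le p,\\|S_a|,&a>p,\end{cases}\qquad \sigma=\sum_a\sigma_a,\qquad B=3q^3+1, \]
and
\begin{equation}\label{Eq:Numbers} D_a=7\sigma\,(a+Ba^2+B^2a^3+B^3),\qquad k_a=2D_a-\sigma_a. \end{equation}
Note that $D_1>7\sigma$ and $D_{a+1}-D_a>7\sigma$. For $n\in\mathbb{Z}_{\ge0}^q$ consider the interval $I_n=[\,n\cdot D-2\sigma|n|,\ n\cdot D\,]$.

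\begin{lemma}\label{L:Sep}
If $n\ne n'$ and $|n'|\le3$, then $I_n\cap I_{n'}=\varnothing$.
\end{lemma}

\begin{proof}
For $|n|\le3$ the base $B$ digits of $n\cdot D/(7\sigma)$ are $\sum n_aa$, $\sum n_aa^2$, $\sum n_aa^3$ and $|n|$. They determine $n$ by Newton's identities. So the right ends of these intervals are distinct multiples of $7\sigma$, all less than $28\sigma B^3$, while the lengths are at most $6\sigma$. For $|n|\ge4$ the left end of $I_n$ is at least $4(D_1-2\sigma)>28\sigma B^3$.
\end{proof}

\subsection{Configurations and conditions}

A \textbf{configuration} over $\K$ is a collection $c$ of maps $c_a\colon S_a\to\PP^1(\K)$. Each label $i$ gives a subvariety
\[ Z_i=\{t\in(\PP^1)^q \mid t_a=c_a(i)\text{ whenever }i\in S_a\}. \]
The \textbf{defect} of two coprime forms of the same multidegree is
\[ \df(P,Q)=\sum_{i=1}^p\min(\mult_{Z_i}P,\mult_{Z_i}Q). \]

\begin{definition}
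A \textbf{condition} is a pair $(\Lambda,d)$, where $\Lambda$ is a set of one, two or three levels and $0\le d\le\sigma$ is an integer. Its \textbf{value} is $\sum_{a\in\Lambda}D_a-d$. A configuration \textbf{satisfies} $(\Lambda,d)$ if there are coprime forms $P,Q$ of defect $d$ that have degree $1$ in $t_a$ for $a\in\Lambda$ and degree $0$ in the other variables.
\end{definition}

\begin{remark}\label{R:Rational}
It does not matter whether $P,Q$ are taken over $\K$ or over an extension. Indeed, given one pair, let $\mu_i$ be the terms of its defect. The forms with $\mult_{Z_i}\ge\mu_i$ for all $i$ make up a linear space defined over $\K$. The coprime pairs in it with the same terms $\mu_i$ form a non-empty Zariski open set, which has a $\K$-point. Note also that applying a M\"obius transformation to one of the maps $c_a$ does not affect any condition.
\end{remark}

The following conditions are called \textbf{basic}:
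\begin{itemize}
\item $(\{a\},0)$ for all $a$;
\item $(\{i,a\},1)$ for $a>p$ and $i\in S_a$;
\item $(\{p+i,a\},1)$ for $a>2p$ and $i\in S_a$.
\end{itemize}
Since $P$ and $Q$ are coprime, a label contributes to the defect only if it lies in at least two of the sets $S_a$, $a\in\Lambda$. It follows that every configuration satisfies the basic conditions: in the last two cases take generic forms vanishing on $Z_i$.

\begin{definition}\label{D:Represent}
Independent invariants $\varphi_1,\dots,\varphi_q$ of heights $D_1,\dots,D_q$ \textbf{represent} a configuration $c$ if there are pairwise non-proportional linear forms $x_1,\dots,x_p$ such that $\varphi_a=c_a(i)$ on $\{x_i=0\}$ whenever $i\in S_a$, and
\[ \Delta_q=\prod_{a>p}\ \prod_{i\in S_a}x_i. \]
\end{definition}

In this situation Lemma~\ref{L:Local}(4) applies to $\{x_i=0\}$ with $T=\{a\mid i\in S_a\}$. So \eqref{Eq:Height} becomes
\begin{equation}\label{Eq:Defect} \hgt(\hat P/\hat Q)=n\cdot D-\df(P,Q). \end{equation}

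\subsection{The JK invariants}

Let $\CC$ be a list of conditions containing the basic ones, and put $M=3D_q$. We define two collections $J(\CC)$ and $J'(\CC)$. They differ only in the values of three parameters:
\[
\begin{array}{c|ccc}
 & R & u & s\\ \hline
J(\CC) & \binom{M+\kappa}{\kappa}+1 & 0 & \binom{M+\kappa}{\kappa}\rule{0pt}{16pt}\\[4pt]
J'(\CC) & 1 & \kappa-1 & 8M
\end{array}
\]
Put $\ell=R|\CC|+u+1$ and $\nu=\ell^2s$. Each collection consists of the following.
\begin{itemize}
\item The Kronecker sizes $2k_a-1$, with $k_a$ given by \eqref{Eq:Numbers}.
\item The shapes $(2,\dots,2)$ of lengths $2,3,\dots,\ell$. We allot $R$ of them to each condition, and take each with multiplicity equal to the value of that condition. The remaining $u$ shapes have multiplicity one.
\item One tuple of the shape $\Theta$, in which each of the numbers $2,4,\dots,2\nu$ occurs $\nu$ times.
\end{itemize}
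All these shapes are distinct and have multiple maxima. Note that $J'(\CC)$ has exactly $\kappa$ shapes of multiplicity one, the largest number allowed by \cite{Kozlov}.

\begin{theorem}\label{T:Conf}
\begin{enumerate}
\item $J(\CC)$ is realized by a Lie algebra over $\K$ if and only if some configuration over $\K$ satisfies $\CC$.
\item If $J'(\CC)$ is realized over $\K$, then some configuration over $\K$ satisfies $\CC$. If a configuration with values in $\{0,\infty\}$ satisfies $\CC$, then $J'(\CC)$ is realized over $\Q$.
\end{enumerate}
In both existence statements the Lie algebra can be chosen solvable.
\end{theorem}

We construct the Lie algebras in Section~\ref{S:Real} and the configurations in Section~\ref{S:Obst}.

\section{Realization}\label{S:Real}

\subsection{Lie algebras from equivariant matrices}

Let $V$ be a module over a Lie algebra $\h$, and let $U=V^*$. We call $V$ \textbf{almost free} if the stabilizer $\h_v$ is zero for all $v$ outside a subset of codimension at least $2$. An \textbf{equivariant matrix} is an $\h$-equivariant linear map $\mu\colon V\to\Hom(W,W')$, where $W,W'$ are $\h$-modules of equal dimension and $\det\mu\not\equiv0$.

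Such a $\mu$ is an equivariant pairing $W\otimes W'^*\to U$. Take this pairing as the only non-zero bracket on $W\oplus W'^*\oplus U$. We get a two-step nilpotent Lie algebra on which $\h$ acts by derivations. Put
\[ \g_\mu=\h\ltimes(W\oplus W'^*\oplus U). \]
Every $\h$-invariant function on $V$ is a coadjoint invariant of $\g_\mu$.

\begin{proposition}\label{P:Attach}
Let $V$ be almost free. Then $\g_\mu$ has $\dim V-\dim\h$ Kronecker indices, and their sum is $\dim V$. The polynomials carrying shapes are the irreducible factors of $\det\mu$. If $f^{n_1},f^{n_2},\dots$ are the elementary divisors of $\mu$ at such a factor $f$, then $f$ carries $(2n_1,2n_2,\dots)$.
\end{proposition}

\begin{proof}
As in \cite[Section 7]{Kozlov}, the Lie--Poisson matrix is block anti-triangular:
\[ \mathcal{A}=\begin{pmatrix}*&*&*&C\\ *&0&\mu^T&0\\ *&-\mu&0&0\\-C^T&0&0&0\end{pmatrix}. \]
Here $C^T(v)$ is, up to sign, the matrix of the map $\h\to V$, $\xi\mapsto\xi v$. Over the local ring of any hypersurface, $C$ has an invertible minor of order $\dim\h$. So row and column operations remove the blocks $*$, and $\mathcal{A}$ is equivalent to the sum of $\mu$, $\mu^T$, an invertible matrix and a zero matrix. This gives the Jordan tuples.

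On a generic line, $N$ is the kernel of the surjection $C\colon U\otimes\OO\to\h^*\otimes\OO(1)$. It has rank $\dim V-\dim\h$ and degree $-\dim\h$. This gives the number and the sum of the Kronecker indices.
\end{proof}

The first matrix in the next lemma is an equivariant form of L.\,G.~Valiant's construction \cite{Valiant} (compare \cite{LR}).

\begin{lemma}\label{L:Matrix}
Let $x,x'\in U$ be non-proportional semi-invariants.
\begin{enumerate}
\item For every semi-invariant $f\in S^mU$, $m\ge1$, there is an equivariant matrix $\mu_f$ of size at most $\binom{m+\dim V}{\dim V}$ whose determinant is $f$ times a power of $x$, up to a constant. If $\h$ acts diagonally and $f$ has at most eight monomials, the size can be made at most $8m$.
\item For every $l\geq 1$ there is an equivariant matrix whose only elementary divisor is $x^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
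\item We first find modules $W_m,\dots,W_0$ with $\dim W_m=\dim W_0=1$, and equivariant linear maps $d_j\colon V\to\Hom(W_j,W_{j-1})$, such that $d_1(v)\cdots d_m(v)$ is a non-zero constant multiple of $f(v)$. In general take $W_m=\K f$, $W_j=S^jU$ for $j<m$, and let $d_j(v)$ be the derivative along $v$. In the diagonal case each monomial of $f$ gives such a chain of one-dimensional modules, with $d_j$ equal to its $j$-th linear factor. We take the sum of these chains and identify their ends.

Define $\mu_f(v)\colon W_m\oplus\dots\oplus W_1\to W_{m-1}\oplus\dots\oplus W_0$ by the blocks $d_j(v)$ and the blocks $x(v)\operatorname{id}_{W_j}$, $0<j<m$. These blocks join the summands of the source and the target into a path. So we can twist the summands by characters, one after another, to make $\mu_f$ equivariant. Eliminating the scalar blocks, we find
\[ \det\mu_f=\pm\,x^{w-(m-1)}\,d_1\cdots d_m,\qquad w=\sum_{0<j<m}\dim W_j\geq m-1. \]

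\item Take the $l\times l$ matrix with $x$ on the diagonal and $x'$ just above it. Its entries again form a path, so suitable weights of rows and columns make it equivariant. It has determinant $x^l$ and a minor $(x')^{l-1}$ of order $l-1$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Modules from configurations}

We use Nagata's action of a vector group \cite{Nagata}, extended by a torus. For its relation to blow-ups see \cite{Mukai,DG}.

\begin{proposition}\label{P:Model}
For every configuration $c$ over $\K$ there are a solvable Lie algebra $\h$ of dimension $\kappa-q$ and an almost free $\h$-module $V$ of dimension $\kappa$, both over $\K$, with the following properties.
\begin{itemize}
\item At least $p+1$ coordinates on $V$, among them $x_1,\dots,x_p$, are semi-invariants.
\item There are independent $\h$-invariants $\varphi_1,\dots,\varphi_q$ of heights $D_1,\dots,D_q$ such that $\varphi_a=c_a(i)$ on $\{x_i=0\}$ for $i\in S_a$.
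\end{itemize}
If $c$ takes values in $\{0,\infty\}$, then $\h$ can be chosen diagonal over $\Q$, and the $\varphi_a$ can be chosen to be ratios of monomials.
\end{proposition}

\begin{proof}
Suppose first that $c$ takes values in $\{0,\infty\}$. Take variables $x_1,\dots,x_p$, and $2D_a-|S_a|$ new variables for each level $a$. This makes $\kappa$ variables. Let $\varphi_a$ be a ratio of two coprime squarefree monomials of degree $D_a$ in the new variables of level $a$ and the $x_i$, $i\in S_a$, with $x_i$ in the numerator exactly when $c_a(i)=0$. Let $\h$ consist of the diagonal matrices annihilating all $\varphi_a$. Every variable occurs in some $\varphi_a$, so a point with at most one zero coordinate has zero stabilizer.

In the general case we proceed in three steps.
\begin{enumerate}
\item \textit{The module.} Enlarge each $S_a$ to a set $X_a$ of $D_a$ indices, using different new indices for different $a$. Choose non-zero vectors $v_{aj}\in\K^2$, $j\in X_a$. For $j\in S_a$ let $v_{aj}$ represent the point $c_a(j)$. The others, of which there are at least three, are chosen pairwise non-proportional. Let $V$ have coordinates $x_j$, $j\in\bigcup X_a$, and $y_{aj}$, $j\in X_a$. There are $\sum D_a-\sigma$ and $\sum D_a$ of them, so $\dim V=\kappa$. Let $\h$ consist of the linear vector fields
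\[ \sum_j\tau_jx_j\frac{\partial}{\partial x_j}+\sum_a\sum_{j\in X_a}\bigl((\tau_j+\rho_a)y_{aj}+s_{aj}x_j\bigr)\frac{\partial}{\partial y_{aj}} \]
whose constants satisfy $\sum_js_{aj}v_{aj}=0$ for every $a$. This is a solvable Lie algebra of dimension $\kappa-q$.

\item \textit{The invariants.} Such a field multiplies the vector
\[ \Psi_a=\sum_{j\in X_a}\frac{y_{aj}}{x_j}\,v_{aj} \]
by $\rho_a$. Put $(F_a,G_a)=\Psi_a\prod_{j\in X_a}x_j$. Then $\varphi_a=F_a/G_a$ is invariant. At a generic point of $\{x_j=0\}$, $j\in X_a$, the vector $(F_a,G_a)$ is a non-zero multiple of $v_{aj}$. Off these hyperplanes it vanishes only in codimension $2$. So $\varphi_a$ has height $D_a$ and takes the required values. The $\varphi_a$ are independent because they involve disjoint sets of the variables $y$.

\item \textit{The stabilizers.} Suppose that a field from $\h$ vanishes at a point where all $x_j\ne0$ and all $\Psi_a\neq0$. Then $\tau_j=0$ and $s_{aj}=-\rho_ay_{aj}/x_j$. Hence $\rho_a\Psi_a=0$, and the field is zero.

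Now take a generic point of $\{x_l=0\}$. Then $\tau_j=0$ for $j\ne l$, and the levels with $l\notin X_a$ are treated as before. For $l\in X_a$ we get
\[ \rho_a\sum_{j\ne l}\frac{y_{aj}}{x_j}\,v_{aj}=s_{al}v_{al}. \]
The sum is a generic vector of the plane, so $\rho_a=0$ and all $s_{aj}=0$. Finally, $\tau_ly_{al}=0$ gives $\tau_l=0$. Thus $V$ is almost free. \qedhere
\end{enumerate}
\end{proof}

\subsection{Construction of the Lie algebras in Theorem~\ref{T:Conf}}

Let $c$ satisfy $\CC$. Take $\h$ and $V$ from Proposition~\ref{P:Model}, using the diagonal version for $J'(\CC)$.

\begin{enumerate}
\item \textit{Kronecker indices.} Let $\mu$ be any equivariant matrix, and regard the $\varphi_a$ as invariants of $\g_\mu$. By Lemma~\ref{L:Local}(1), $x_i$ divides $\delta_a$ for $a>p$ and $i\in S_a$. So $e_a\le2D_a-\sigma_a$ for all $a$. By Lemma~\ref{L:Flag}(1) and Proposition~\ref{P:Attach},
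\[ \sum_a e_a=\dim V=\sum_a(2D_a-\sigma_a). \]
Hence all these inequalities are equalities, and the $\varphi_a$ represent $c$. By Lemma~\ref{L:Flag}(2), the Kronecker indices of $\g_\mu$ are given by \eqref{Eq:Numbers}.

\item \textit{The shapes $(2,\dots,2)$.} By \eqref{Eq:Defect} and Remark~\ref{R:Rational}, a condition of value $m$ gives an invariant $F/G$ on $V$ of height $m\le M$, defined over $\K$. The semi-invariants $F+\lambda G$, $\lambda\in\K$, are pairwise coprime. All but finitely many are squarefree, since a repeated factor divides $G\,dF-F\,dG$. In the diagonal case they have at most eight monomials.

So for each shape allotted to a condition of value $m$ we can choose a squarefree semi-invariant $f$ of degree $m$, in such a way that all the chosen polynomials are coprime to each other and to the coordinates. Fix a semi-invariant coordinate $x$. If the shape has length $j$, take $j$ copies of the matrix $\mu_f$ from Lemma~\ref{L:Matrix}. For $J'(\CC)$, match the remaining $\kappa-1$ shapes with the coordinates other than $x$, and for a shape of length $j$ take $j$ copies of the corresponding $1\times1$ matrix.

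\item \textit{The shape $\Theta$.} The direct sum of all these matrices has size at most $\ell^2s=\nu$. So at $x$ it has at most $\nu$ elementary divisors, each with exponent at most $\nu$. Add matrices from Lemma~\ref{L:Matrix}(2) until each of $x,x^2,\dots,x^\nu$ occurs exactly $\nu$ times.
\end{enumerate}

Let $\mu$ be the resulting matrix. By Proposition~\ref{P:Attach}, the solvable Lie algebra $\g_\mu$ has the required JK invariants.

\section{Obstruction}\label{S:Obst}

In this section $\g$ is an arbitrary Lie algebra. It need not be solvable or algebraic.

\subsection{Jordan tuples force heights}

The next lemma restates a result of \cite[Section 6.2]{Kozlov}, which was deduced there from theorems of F.\,J.~Turiel \cite{Turiel94,Turiel11}. We include a direct proof.

\begin{lemma}\label{L:Core}
If $f$ carries a shape with multiple maxima and $L$ is a generic line, then $df(y)\in K_L$ for all $y\in L$.
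\end{lemma}

\begin{proof}
Let $y\in\g^*$ be a generic point of $\{f=0\}$. We claim that $df(y)\in N_y$. Near $y$ the annihilator of $N$ is a regular distribution. It is integrable, since on a dense set it is the tangent distribution of the coadjoint orbits. If $df(y)\notin N_y$, then $z=f$ is one of a system of local coordinates on the leaf through $y$. On this leaf the Lie--Poisson tensor is inverse to a closed meromorphic $2$-form $\omega$. By \eqref{Eq:Smith}, the form $\theta=z^{n_1}\omega$ is holomorphic, and it has rank at least $4$ at $y$ because $n_1=n_2$. But $z\,d\theta=n_1\,dz\wedge\theta$. So $dz\wedge\theta=0$ at $y$, and the rank is at most $2$. This contradiction proves the claim.

Thus $df$ takes values in $K_L$ at $\deg f$ distinct points of $L$. Since $df$ has degree $\deg f-1$, it does so on all of $L$.
\end{proof}

The first part of the next statement follows the Darboux--Jouanolou principle that many invariant hypersurfaces give a rational first integral \cite{Jouanolou}. Here we also control the degree of the integral.

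\begin{proposition}\label{P:Force}
Consider only the shapes with multiple maxima. We have $m\in H(\g)$ in each of the following cases.
\begin{enumerate}
\item More than $\binom{m+\kappa}{\kappa}$ shapes have multiplicity $m$.
\item $k_1\ge3$, there are $\kappa$ shapes of multiplicity one, and some shape has multiplicity $m>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_1,f_2,\dots$ be the polynomials carrying shapes with multiple maxima. Call $f_j$ \emph{rigid} if every homogeneous semi-invariant of the same degree and weight is proportional to it. If $f_j$ is not rigid, then $\deg f_j\in H(\g)$, because $f_j$ is irreducible. Since $H(\g)$ is closed under addition, it suffices to find a shape of multiplicity $m$ that is carried by no rigid polynomial.

\begin{enumerate}
\item By Lemma~\ref{L:Core}, the differentials $df_j$ have rank at most $\kappa$ at a generic point. Choose an affine subspace of dimension $\kappa$ through this point on which they keep their rank. Restriction to this subspace preserves the transcendence degree of the domain $\C[f_1,f_2,\dots]$, so it is injective on this domain. The rigid polynomials are linearly independent, since any two of them differ in degree or in weight. Hence at most $\binom{m+\kappa}{\kappa}$ of them have degree at most $m$. Each carries only one shape, so the required shape exists.

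\item The shapes of multiplicity one are carried by linear semi-invariants $z_1,\dots,z_\kappa$. Their weights are distinct: otherwise there would be an invariant of height $1$, and Lemma~\ref{L:Flag}(1) would give $k_1\le2$. So they are linearly independent, and by Lemma~\ref{L:Core} they span $K_L$ for generic $L$. By the same lemma, every $f_j$ is a polynomial in $z_1,\dots,z_\kappa$. If $f_j$ is not one of the $z_i$, then it has at least two monomials. Each of them is a semi-invariant of the same weight as $f_j$, so $f_j$ is not rigid. \qedhere
\end{enumerate}
\end{proof}

\subsection{The field of invariants}

\begin{proposition}\label{P:Field}
Let $D_a$ and $k_a$ be given by \eqref{Eq:Numbers}. Suppose that $\g$ has Kronecker indices $k_a$ and invariants $\varphi_a$ of heights $D_a$, $a=1,\dots,q$. Then the $\varphi_a$ are algebraically independent, every invariant is a rational function of them, and $\deg\delta_a=\sigma_a$.
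\end{proposition}

\begin{proof}
Put $\FF_r=\C(\varphi_1,\dots,\varphi_r)$. We prove by induction on $r$ that $\varphi_1,\dots,\varphi_r$ are independent and that $\FF_r$ is algebraically closed in the function field of $\PP(\g^*)$. The case $r=0$ is clear. Note that whenever $\varphi_1,\dots,\varphi_r$ are independent, Lemma~\ref{L:Flag}(1) gives
\begin{equation}\label{Eq:Small} \deg\Delta_r\le\sigma,\qquad\text{and so}\qquad 2D_a-\sigma\le e_a\le2D_a\quad(a\le r). \end{equation}
Assume the statement for $r-1$.

\begin{enumerate}
\item \textit{Independence.} By \eqref{Eq:Bounds} and \eqref{Eq:Small}, the height of a non-constant element of $\FF_{r-1}$ lies in an interval $I_n$ with $n_r=0$. By Lemma~\ref{L:Sep} it differs from $D_r$. So $\varphi_r\notin\FF_{r-1}$, and therefore $\varphi_r$ is transcendental over $\FF_{r-1}$.

\item \textit{A dimension count.} To a generic linearly parametrized line $\gamma\colon\PP^1\to\PP(\g^*)$ assign the tuple of rational functions
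\[ \pi_r(\gamma)=(\varphi_1\circ\gamma,\dots,\varphi_r\circ\gamma). \]
We claim that the image of $\pi_r$ has dimension $\sum_{a\le r}(e_a+1)$.

A variation of $\gamma$ is an element of $\g^*\otimes H^0(\OO(1))$. It lies in the kernel of $d\pi_r$ if and only if its image in $H^0(\NN_r^*)$ is zero. By \eqref{Eq:Flag}, this last space has dimension $\sum_{a\le r}(e_a+1)$. Since \eqref{Eq:Onto} is onto, it remains to check that $H^1((\NN/\NN_r)^*)=0$. Let $\OO(-e)$ be a direct summand of $\NN/\NN_r$. Its preimage in $\NN$ is a subbundle of rank $r+1$, so
\[ e+e_1+\dots+e_r\ge k_1+\dots+k_{r+1}. \]
As $e_a\le k_a+\sigma_a$, we get $e\ge k_{r+1}-\sigma>0$. This proves the claim.

The same count holds for $\pi_{r-1}$. So if we fix a generic value $\beta\colon\PP^1\to(\PP^1)^{r-1}$ of $\pi_{r-1}(\gamma)$, then $\varphi_r\circ\gamma$ still varies in a family of dimension $e_r+1$.

\item \textit{A surface.} Let $\FF$ be the algebraic closure of $\FF_r$ in the function field of $\PP(\g^*)$, and put $d=[\FF:\FF_r]<\infty$. Let $Y$ be the normalization of $(\PP^1)^r$ in $\FF$. Since $\FF_{r-1}$ is algebraically closed in $\FF$, a general fibre of $Y\to(\PP^1)^{r-1}$ is an irreducible curve. It maps with degree $d$ to the last factor $\PP^1$.

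The curve $\beta$ passes through a general point. So the pull-back of $Y\to(\PP^1)^{r-1}$ by $\beta$ has a unique component dominating $\PP^1$. Let $\mathcal{S}$ be a smooth projective resolution of this component. The parameter of $\beta$ and the coordinate $t_r$ give a morphism $\mathcal{S}\to\PP^1\times\PP^1$ of degree $d$. The classes $A_1,A_2$ of the fibres of these two functions satisfy
\[ A_1^2=A_2^2=0,\qquad A_1\cdot A_2=d. \]

Through the rational map $\PP(\g^*)\dashrightarrow Y$, each generic line $\gamma$ with $\pi_{r-1}(\gamma)=\beta$ gives a section $\Gamma\subset\mathcal{S}$ of the first fibration. It lies over the graph of $\varphi_r\circ\gamma$, so
\[ \Gamma\cdot A_1=1,\qquad\Gamma\cdot A_2=D_r. \]
By the previous step these smooth rational curves move in a family of dimension at least $e_r+1$. The normal bundle $\OO(\Gamma^2)$ of a general member therefore has at least $e_r+1$ independent sections. Hence $\Gamma^2\ge e_r$.

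\item \textit{The Castelnuovo--Severi inequality.} The class $d\,\Gamma-D_rA_1-A_2$ is orthogonal to $A_1+A_2$, and $(A_1+A_2)^2>0$. By the Hodge index theorem \cite[V.1.9]{Hartshorne}, its square $d^2\Gamma^2-2dD_r$ is non-positive. Thus
\[ d\le\frac{2D_r}{e_r}\le\frac{2D_r}{2D_r-\sigma}<2. \]
So $d=1$, and the induction is complete.
\end{enumerate}

The differential of any invariant lies in $N$, which has rank $q$. So every invariant is algebraic over $\FF_q$ and hence belongs to $\FF_q$. By \eqref{Eq:Small} the numbers $e_a$ increase. Lemma~\ref{L:Flag}(2) gives $e_a=k_a$, that is, $\deg\delta_a=\sigma_a$.
\end{proof}

\subsection{Construction of the configurations in Theorem~\ref{T:Conf}}\label{S:ObstConf}

Let $\g$ be a Lie algebra over $\K$ with JK invariants $J(\CC)$ or $J'(\CC)$. By Proposition~\ref{P:Force}, the value of every condition from $\CC$ lies in $H(\g)$. In particular, there are invariants $\varphi_a$ of heights $D_a$, and Proposition~\ref{P:Field} applies. Together with \eqref{Eq:Bounds} and Lemma~\ref{L:Sep} it shows the following.

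\begin{itemize}
\item[$(*)$] An invariant whose height is the value of $(\Lambda,d)$ equals $\hat P/\hat Q$ for coprime forms $P,Q$ that have degree $1$ in $t_a$ for $a\in\Lambda$ and degree $0$ in the other variables.
\end{itemize}

Say that an irreducible hypersurface \emph{joins} two distinct levels $a$ and $b$ if $\varphi_a$ and $\varphi_b$ are both constant on it. If $(\{a,b\},1)\in\CC$, then such a hypersurface exists. Indeed, the polynomials $\hat P,\hat Q$ from $(*)$ have a common irreducible factor, and on its zero set $(\varphi_a,\varphi_b)$ takes values in the finite set $\{P=Q=0\}$.

\begin{enumerate}
\item \textit{The factors of $\delta_a$.} The polynomials $\delta_1,\dots,\delta_p$ are constant. By Lemma~\ref{L:Local}(1), no hypersurface joins two of the levels $1,\dots,p$. For $a>p$ and $i\in S_a$ choose a hypersurface $E_{a,i}$ joining $i$ and $a$. For fixed $a$ these hypersurfaces are distinct, and $\delta_a$ vanishes on each of them. Since $\deg\delta_a=|S_a|$, they are hyperplanes and $\delta_a$ is the product of their equations. In particular, $\delta_{p+i}$ is a linear form $x_i$, and $E_i=\{x_i=0\}$ is the only hypersurface joining $p+i$ to a lower level. The $E_i$ are distinct, as $\varphi_i$ is constant on $E_i$.

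\item \textit{We have $E_{a,i}=E_i$.} Let $a>2p$ and $i\in S_a$. Some hypersurface $E$ joins $p+i$ and $a$. Then $\delta_a$ vanishes on $E$, so $E=E_{a,j}$ for some $j\in S_a$. Thus $E$ joins $j$ and $p+i$, which gives $E=E_i$. Now $\varphi_i$ and $\varphi_j$ are both constant on $E$, so $j=i$.

\item \textit{The configuration.} For $i\in S_a$ let $c_a(i)\in\PP^1(\C)$ be the value of $\varphi_a$ on $E_i$. By the first two steps, the $\varphi_a$ represent $c$. By $(*)$ and \eqref{Eq:Defect}, the configuration $c$ satisfies $\CC$.

\item \textit{Descent to $\K$.} An automorphism $\alpha\in\operatorname{Aut}(\C/\K)$ acts on the invariants and preserves their heights. By $(*)$, $\alpha(\varphi_a)$ is a M\"obius transform of $\varphi_a$. Hence $\alpha$ preserves $E_i$, the only hypersurface joining $i$ and $p+i$. So $\alpha\circ c_a$ is a M\"obius transform of $c_a$. The fixed field of $\operatorname{Aut}(\C/\K)$ is $\K$, and therefore the cross-ratio of any four distinct values of $c_a$ lies in $\K$. For each $a$, move three distinct values of $c_a$ (or all of them, if there are fewer) into $\{0,1,\infty\}$. We obtain a configuration over $\K$ that satisfies $\CC$.
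\end{enumerate}

This completes the proof of Theorem~\ref{T:Conf}.

\section{Proofs of the main theorems}\label{S:Proofs}

\subsection{What conditions can express}

We build a pattern by adding levels and labels one after another. New labels are never put into old sets $S_a$. At the end we prefix the $2p$ levels with sets $\{i\}$ and add the basic conditions, which impose no restriction.

Call a requirement on a configuration \textbf{expressible} if we can add levels, labels and conditions so that, over every $\K$, a configuration meets the requirement exactly when it extends to one satisfying the new conditions. Several requirements can be imposed together, by giving each its own new levels and labels.

\begin{lemma}\label{L:Express}
The following requirements are expressible.
\begin{enumerate}
\item[(R1)] $c_a$ takes at most two values on a given subset $S\subset S_a$.
\item[(R2)] $c_a$ takes exactly two values on a given subset $S\subset S_a$ with $|S|\in\{2,3\}$.
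\item[(R3)] $c_a(i)=c_a(j)\ne c_a(l)$ for given distinct labels $i,j,l\in S_a$.
\item[(R4)] For two levels such that $S=S_a\cap S_b$ has four elements: $c_a$ and $c_b$ are injective on $S$ and differ there by a M\"obius transformation.
\end{enumerate}
\end{lemma}

\begin{proof}
Two coprime forms of bidegree $(1,1)$ on $\PP^1\times\PP^1$ have intersection number $2$. So they have at most two common zeros, and at each the smaller multiplicity is $1$. Two common zeros cannot lie on one ruling, since that ruling would be a common component. Conversely, any two points not on one ruling are the common zeros of such a pair. For $\Lambda=\{a,b\}$, the defect is the number of labels $i\in S_a\cap S_b$ such that $(c_a(i),c_b(i))$ is a common zero.

\begin{enumerate}
\item[(R1)] Add a level $b$ with $S_b=S$ and the condition $(\{a,b\},|S|)$. It says that all the points $(c_a(i),c_b(i))$ are common zeros of one pair, so there are at most two of them. For the converse take $c_b=c_a|_S$.

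\item[(R2)] Add also the condition $(\{a,b\},1)$. Now the points cannot all coincide. So there are exactly two, and they are not on one ruling. For the converse take $c_b=c_a|_S$, and note that one of the two values is taken only once.

\item[(R3)] Apply (R2) to $\{i,l\}$ and $\{j,l\}$, and (R1) to $\{i,j,l\}$.

\item[(R4)] Injectivity is expressed by (R2). Add a label $l$ and a level $e$ with $S_e=S\cup\{l\}$. Use (R3) to make $c_e$ constant on $S$, and add the condition $(\{a,b,e\},4)$. Only the labels from $S$ contribute to its defect. Let $w$ be a linear form in $t_e$ vanishing at $c_e(S)$.

Suppose that $P,Q$ have defect $4$. One of them, say $P$, is not divisible by $w$. Its restriction $P_0$ to $\{w=0\}$ is a non-zero form of bidegree $(1,1)$. The multiplicities of $P_0$ at the four points $(c_a(i),c_b(i))$ add up to at least $4$. No two of these points lie on one ruling, so for a reducible $P_0$ the sum would be at most $2$. Hence $\{P_0=0\}$ is the graph of a M\"obius transformation, and it contains all four points.

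Conversely, let $P_0$ define such a graph. Take $P=P_0w'$ and $Q=Q_0w$, where $Q_0$ is a form of bidegree $(1,1)$ coprime to $P_0$, and $w'$ is a linear form in $t_e$ coprime to $w$. This pair has defect $4$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{T:Univ}}

By Theorem~\ref{T:Conf}(1), it suffices to turn the given system into a list $\CC$ that can be satisfied over $\K$ exactly when the system has a solution in $\K$. The first two steps are a form of von Staudt's classical construction, which also underlies \cite{Mnev}.

\begin{enumerate}
\item \textit{Reduction to equations $uv=w$ and $u+v=1$ with all unknowns in $\K\setminus\{0,1\}$.} Let $X_j$ be the original unknowns. Introduce an unknown $T$ and put $Y_j=X_j+T$. Replace each equation $f(X)=0$ by $T\,f(Y_1-T,Y_2-T,\dots)=0$. Write it as $f^+=f^-$, where $f^\pm$ are non-zero polynomials in $T$ and the $Y_j$ with non-negative integer coefficients and no constant terms. (Add $T$ to both sides if necessary.)

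Both $f^\pm$ are built from $T$ and the $Y_j$ by additions and multiplications. Introduce a new unknown for each intermediate result, and express $f^+=f^-$ by $f^+T=w=f^-T$ with one more unknown $w$. A solution of the new system with $T\neq0$ gives a solution of the old one. Conversely, fix a solution $X$. Then every new unknown is a non-constant polynomial in $T$, since all leading coefficients are positive integers. So for almost all $T\in\K$ all values avoid $0$ and $1$.

Finally, replace each addition $u+v=w$ by $wu'=u$, $wv'=v$ and $u'+v'=1$. The new unknowns $u',v'$ avoid $0$ and $1$ because $u,v\ne0$.

\item \textit{Reduction to cross-ratios.} Normalize the cross-ratio by $[\infty,0,1,v]=v$. Our equations become
\[ [\infty,0,1,v]=[\infty,0,u,w]\qquad\text{and}\qquad[\infty,0,1,u]=[\infty,1,0,v]. \]
Add the equation $[\infty,0,1,u]=[\infty,0,1,u]$ for every unknown $u$, and regard $\infty,0,1$ as three more symbols. We now ask for a map from the symbols to $\PP^1(\K)$ that sends each quadruple to four distinct points and satisfies the equations. Up to M\"obius transformations, such maps are exactly the solutions from the first step.

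\item \textit{Reduction to conditions.} Take a main level that has one label for each of the eight positions in each equation. By (R2) and (R3) we require that the labels of one quadruple have distinct values, and that labels of the same symbol have equal values.

Consider an equation, and let $A,A'$ be its two quadruples of labels. Take a quadruple $A''$ of new labels and two new levels with the sets $A\cup A''$ and $A'\cup A''$. On each of the two new levels, use (R3) to make the $j$-th labels of its two quadruples have equal values, $j=1,\dots,4$. The sets of the main level and of the two new levels meet pairwise in $A$, $A''$ and $A'$. Impose (R4) on these three pairs. The maps on the new levels can be chosen if and only if $A$ and $A'$ have equal cross-ratios on the main level.
\end{enumerate}

For the resulting list $\CC$, the collection $J=J(\CC)$ has the required properties. \qed

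\subsection{Proof of Theorem~\ref{T:NP}}

The following problem is NP-complete by a theorem of L.~Lov\'asz (see \cite[Problem SP4]{GJ}). Given a finite set and a family of its subsets with two or three elements, can the set be coloured in two colours so that no subset of the family is monochromatic?

Take a level $a$ whose set $S_a$ is the given set. Impose (R1) on $S_a$ and (R2) on each subset of the family, and let $\CC$ be the resulting list. In any configuration satisfying $\CC$, the map $c_a$ is a colouring of the required kind. Conversely, by the proof of Lemma~\ref{L:Express}, such a colouring extends to a configuration with values in $\{0,\infty\}$ that satisfies $\CC$. By Theorem~\ref{T:Conf}(2), $J'(\CC)$ is realized over $\Q$ if a colouring exists, and over no field of characteristic zero otherwise.

The numbers $q$, $\sigma$ and $|\CC|$ are bounded by a polynomial in the size of the instance. So are $D_q$, $\kappa$ and the parameters $\ell,s,\nu$ of $J'(\CC)$. Hence $J'(\CC)$ has polynomial dimension and can be written down in polynomial time. \qed

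\section{Open problems}

Our constructions use an unbounded number of Kronecker blocks. They do not settle the cases of one or two blocks, which are singled out in \cite[Section 11]{Kozlov}.

\begin{problem}
Do Theorems~\ref{T:Univ} and~\ref{T:NP} hold for Lie algebras of some fixed index? If so, what is the least such index?
\end{problem}

The dimension of $J(\CC)$ is exponential in the size of the pattern, mainly because of the binomial bound in Proposition~\ref{P:Force}.

\begin{problem}
Is Question~\ref{Q:Main} over $\C$ equivalent, under polynomial-time reductions, to the solvability of systems of polynomial equations over $\C$?
\end{problem}

The Lie algebras of Section~\ref{S:Real} have many proper semi-invariants.

\begin{problem}
Is the realization problem universal for nilpotent Lie algebras?
\end{problem}

\end{document}
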